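\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator*{\opt}{opt}
\DeclareMathOperator*{\argmin}{arg\,min}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\F}{\mathbb F}
\newcommand{\G}{\mathbb G}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbf H}
\newcommand{\TT}{\mathsf T}
\newcommand{\bb}{\mathbf b}
\newcommand{\nn}{\mathbf n}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}

\title[Controller-stopper problems with arbitrary jumps]{On controller-stopper problems with arbitrary jumps and indifference pricing of American options under an unbounded number of defaults}
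\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study controller-stopper problems in the filtration generated by a continuous process and a sequence of marked random times. Bayraktar and Zhou decomposed such problems into problems in the Brownian filtration when the number of jumps is bounded and the jumps have a conditional density. We prove the decomposition with no assumption on the joint law: the jumps may be predictable, simultaneous, unbounded in number or explosive. The value is the least or the greatest solution of an infinite recursion, according to the sign of the reward. We then consider indifference pricing of bounded American claims under an unbounded number of defaults with an intensity. The prices are given by the greatest solution of an infinite system of reflected backward stochastic differential equations (RBSDEs). For the seller, no bound on the risk premium or on the intensity is needed, and the game always has a value. With convex constraints and nondegenerate volatility, the seller's solution is unique and there is a saddle point. Both conclusions can fail for nonconvex constraints.
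\end{abstract}
\maketitle

\section{Introduction}

In a controller-stopper problem one player steers a state process and another decides when the reward is collected. The two either cooperate or play a zero-sum game; see \cite{KZ1,KZ2} for continuous state processes. When the information consists of a Brownian motion and marked jump times, one may solve a Brownian problem between consecutive jumps and link these problems by a recursion. This local approach was developed for stochastic control by Pham \cite{Pham}, for optimal investment in \cite{JKP}, and for BSDEs in \cite{KL}. Bayraktar and Zhou \cite{BZ} extended it to both kinds of controller-stopper problems and used it to price American options. Their paper is our starting point.

These works assume that there are at most $n$ jumps and that the times and marks have a conditional density given the Brownian filtration. The first assumption excludes the Poisson process. The second excludes a default at a hitting time, and a continuously distributed mark that is a function of the Brownian path. For a bounded payoff, the pricing results of \cite{BZ,JKP} also need the logarithm of the survival density to be bounded, which excludes a Cox--Ingersoll--Ross intensity.

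The restrictions have since been lifted in special cases. For a problem that ends at a single random time, the reduction to the reference filtration is known without a density: see \cite{CA} for optimal stopping and \cite{ALR,OE} for RBSDEs. An unbounded number of totally inaccessible jumps is treated in \cite{CFJ}, for Lipschitz BSDEs without a Brownian motion. In the global approach, \cite{GLX} prices American options through RBSDEs driven by a marked point process. There the obstacle may be unbounded, but the compensator has bounded mass and the generator is convex or concave.

We remove both restrictions from the decomposition theorem of \cite{BZ}, and we obtain the following results.

(a) The decomposition holds for every joint law of the reference process, the jump times and the marks (Theorem~\ref{thm:main}). The survival density is replaced by optional projections under the conditional law given the history at the last jump. The recursion has no terminal condition, and we identify which of its solutions is the value. The solution is unique for all bounded rewards if and only if there is no explosion.

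(b) The cooperative problem needs no path regularity of the reward. For the zero-sum problem we keep the right continuity assumed in \cite{BZ}, which cannot simply be dropped (Remark~\ref{rem:sharp}).

(c) With an unbounded number of defaults, the indifference prices are given by the greatest solution of an infinite system of Brownian RBSDEs (Theorems~\ref{thm:exist} and~\ref{thm:value}). The seller needs no boundedness or moment condition on the market. For the buyer a finite entropy condition suffices. In this part we do assume that the defaults have an intensity and that the payoff is bounded.

(d) For nondegenerate volatility we prove uniqueness and the existence of a saddle point in two cases (Theorem~\ref{thm:opt}). One is that of star-shaped constraints, with no bounds on the coefficients. The other is that of arbitrary closed constraints, under bounds like those of \cite{BZ}. Outside these cases both conclusions can fail (Proposition~\ref{prop:example}).

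Section~\ref{sec:times} decomposes the stopping times of the global filtration. Unlike \cite{BZ}, we work with its usual augmentation. The optional splitting formula is false there in general \cite{Barlow,Song}, but a weaker form always holds and is all we need. Section~\ref{sec:exp} decomposes expectations. Section~\ref{sec:control} contains the main theorem. Its proof embeds the problem in discrete time, as is customary for piecewise deterministic processes \cite{Davis}, and adapts the positive and negative dynamic programming of Blackwell and Strauch \cite[Chapter 9]{BS} to the presence of a stopper. Section~\ref{sec:price} treats indifference pricing.

\subsection{Probabilistic setup}
Fix $T\in(0,\infty]$. Let $\mathcal W$ be the space of continuous paths $w:[0,T]\cap\R\to\R^m$ with $w_0=0$. Write $w^t=w_{\cdot\wedge t}$, and let $\mathcal F^\circ_t$ be the $\sigma$-algebra generated by $w\mapsto w^t$. The reference filtration $\F$ is the right-continuous version of $(\mathcal F_t^\circ)$. Thus $\sigma:\mathcal W\to[0,T]$ is an $\F$-stopping time if and only if $\{\sigma<t\}\in\mathcal F^\circ_t$ for all $t$.

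A complete probability space $(\Omega,\mathcal G,\PP)$ carries a $\mathcal W$-valued variable $W$, times $0=\zeta_0\le\zeta_1\le\cdots$ in $[0,T]\cup\{\partial\}$, and marks $\ell_1,\ell_2,\dots$ in a Borel space $E$. The symbol $\partial$ is larger than $T$ and means that the jump does not occur. Put $\zeta_\infty=\lim_k\zeta_k$, so that $\{\zeta_\infty\le T\}$ is the event of explosion. Until Section~\ref{sec:price} \emph{nothing is assumed about the law of these variables}. In particular $W$ may be, but need not be, a Brownian motion.

Let $\mathcal G_t^\circ$ be generated by $W^t$ and the events $\{\zeta_k\le s,\ \ell_k\in B\}$ with $s\le t$, $k\ge1$ and $B$ Borel. The global filtration $\G$ is the usual augmentation of $(\mathcal G^\circ_t)$. The stopper uses stopping times with values in $[0,T]$.

\subsection{Notation}
\begin{itemize}
\item $\HH_k$ is the Borel space of histories $h=(\theta_1,e_1,\dots,\theta_k,e_k,\bar w)$ with $0=\theta_0\le\theta_1\le\dots\le\theta_k\le T$ and $\bar w=\bar w^{\theta_k}$. The space $\HH_0$ is a single point, which we omit from formulas.
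\item $H_k=(\zeta_1,\ell_1,\dots,\zeta_k,\ell_k,W^{\zeta_k})$ is the random history, defined on $\{\zeta_k\le T\}$. The interval $[\zeta_k,\zeta_{k+1})$ is called stage $k$.
\item $h\oplus(t,e,w)=(\theta_1,e_1,\dots,\theta_k,e_k,t,e,w^t)$. We write $h'$ when the arguments are clear.
\item $\mathcal T(h)$ is the set of $\F$-stopping times with values in $[\theta_k,T]$. An \emph{indexed stopping time} is a Borel map $\tau^k:\HH_k\times\mathcal W\to[0,T]$ with $\tau^k(h,\cdot)\in\mathcal T(h)$ for every $h$.
\item $\mathbb W_h$ is the law of the path that follows $\bar w$ until $\theta_k$ and continues as a Brownian motion.
\item $\mathcal N=\mathbb N^{\mathbb N}$. A function $f$ on a Borel space is \emph{upper semianalytic} (u.s.a.) if all sets $\{f>r\}$ are analytic.
\end{itemize}

We use two facts from \cite[Lemma 7.30 and Propositions 7.47, 7.48, 7.50]{BS}.
\begin{itemize}
\item[(F1)] U.s.a.\ functions are universally measurable. They are stable under sums, countable suprema and infima, composition with Borel maps, integration against Borel kernels, and taking the supremum over one variable.
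\item[(F2)] If $g(s,b)$ is u.s.a.\ and bounded above and $\delta>0$, then there is a universally measurable $\beta$ with $g(s,\beta(s))\ge\sup_bg(s,b)-\delta$ for all $s$.
\end{itemize}

\section{Decomposition of $\G$-stopping times}\label{sec:times}

The result of this section is Theorem~\ref{thm:times}. Its proof is the classical reduction of a stopping time before a random time \cite{Jeulin}, carried out with the history as a parameter.

Given indexed stopping times $(\tau^k)_{k\ge0}$, define
\begin{equation}\label{eq:glue}
\tau=\tau^k(H_k,W)\quad\text{for the least $k$ such that }\tau^k(H_k,W)<\zeta_{k+1},
\end{equation}
and put $\tau=\zeta_\infty$ if there is no such $k$. This is well defined, because $\tau^k\ge\zeta_{k+1}$ implies $\zeta_{k+1}\le T$. We write $\tau\sim(\tau^k)$.

\begin{theorem}\label{thm:times}
If $\tau\sim(\tau^k)$, then $\tau$ is a $\G$-stopping time and $1_{\{\zeta_k\le\tau\}}$ is a Borel function of $H_k$. Conversely, for every $\G$-stopping time $\tau$ there are indexed stopping times such that $\tau\wedge\zeta_\infty\sim(\tau^k)$ almost surely.
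\end{theorem}

\begin{proof}
\textbf{Step 1: the first assertion.} For all $h$, $w$ and $t$,
\begin{equation}\label{eq:galmarino}
\tau^k(h,w)<t\iff\tau^k(h,w^t)<t.
\end{equation}
Hence $\{\zeta_k\le T,\ \tau^k(H_k,W)<t\}=\{\zeta_k<t,\ \tau^k(H_k,W^t)<t\}\in\mathcal G_t^\circ$. So $\tau^k(H_k,W)$, set equal to $T$ on $\{\zeta_k=\partial\}$, is a $\G$-stopping time. It remains one when it is reset to $T$ outside $\{\zeta_k\le\tau^k<\zeta_{k+1}\}$. The time $\tau$ is the infimum of these stopping times and of $\zeta_\infty$.

The event $\{\zeta_k\le\tau\}$ says that $\tau^j(H_j,W)\ge\zeta_{j+1}$ for all $j<k$. By \eqref{eq:galmarino} we may replace $W$ by $W^{\zeta_{j+1}}$ in the $j$-th condition. So the event is determined by $H_k$.

\step{Step 2: the converse.} For rational $q\in(0,T)$, the event $\{\tau<q\}$ agrees a.s.\ with an element of $\mathcal G^\circ_q$. On $\{\zeta_k\le q<\zeta_{k+1}\}$ all generators of $\mathcal G_q^\circ$ are Borel functions of $(H_k,W^q)$. Hence there is a Borel set $B^k_q$ such that $\{\tau<q\}=\{(H_k,W^q)\in B_q^k\}$ a.s.\ on that event. Put
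\[
\tau^k(h,w)=\inf\{q\in(\theta_k,T)\text{ rational}:\ (h,w^q)\in B^k_q\}\wedge T.
\]
This is an indexed stopping time. Outside one null set, a rational $q\in(\zeta_k,\zeta_{k+1}\wedge T)$ belongs to the set in braces exactly when $\tau<q$. Therefore $\tau^k(H_k,W)=\tau$ on $\{\zeta_k\le\tau<\zeta_{k+1}\}$, and $\tau^k(H_k,W)\ge\zeta_{k+1}$ on $\{\zeta_{k+1}\le\tau\}$. Thus \eqref{eq:glue} returns $\tau\wedge\zeta_\infty$.
\end{proof}

\begin{proposition}\label{prop:split}
For every $\G$-optional process $Z$ there are Borel functions $Z^k_t(h,w)$, $\F$-optional in $(t,w)$ for each $h$, such that, up to an evanescent set,
\begin{equation}\label{eq:split}
Z_t1_{\{t<\zeta_\infty\}}=\sum_{k\ge0}Z^k_t(H_k,W)1_{\{\zeta_k\le t<\zeta_{k+1}\}}.
\end{equation}
\end{proposition}

\begin{proof}
For $Z=1_{[\tau,T]}$ take $Z_t^k=1-s_k(h)1_{\{t<\tau^k(h,w)\}}$, where $s_k(H_k)=1_{\{\zeta_k\le\tau\}}$. The processes with a representation \eqref{eq:split} form an algebra that is closed under pointwise limits. The monotone class theorem applies.
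\end{proof}

This does not contradict \cite{Barlow,Song}. The formula refuted there requires $Z^k$ to be measurable for the product of the Borel $\sigma$-algebra of the parameter and the optional $\sigma$-algebra. Barlow's example is the sign of the Brownian excursion that starts at $\zeta_1$. It equals $\lim_{s\downarrow\theta_1}\operatorname{sign}w_s$, which has the weaker measurability used here.

\section{Decomposition of expectations of $\G$-optional processes}\label{sec:exp}

We now compute the expectation of a stopped process one stage at a time. Theorem~\ref{thm:exp} is the main result, and Lemma~\ref{lem:weights} supplies the substitute for the density.

Let $Q^k_h(dw,d\theta,de)$ be a Borel version of the conditional law of $(W,\zeta_{k+1},\ell_{k+1})$ given $H_k=h$. After a change on a null set of histories, every $Q_h^k$ is carried by $\{w^{\theta_k}=\bar w,\ \theta\ge\theta_k\}$. Let $P^k_h$ be its marginal on $\mathcal W$.

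\begin{lemma}\label{lem:weights}
Fix $h\in\HH_k$ and a probability $P$ on $\mathcal W$ with $P_h^k\ll P$. In the $P$-augmentation of $\F$ there are an optional process $\alpha\ge0$ and an optional random measure $\nu$ on $[\theta_k,T]\times E$ such that
\begin{equation}\label{eq:weights}
\int\Big[Z1_{\{\sigma<\theta\}}+g(\theta,e,w^\theta)1_{\{\theta\le\sigma\}}\Big]dQ^k_h
=E^P\Big[\alpha_\sigma Z+\int_{[\theta_k,\sigma]\times E}g(t,e,w^t)\,\nu(dt,de)\Big]
\end{equation}
for all $\sigma\in\mathcal T(h)$, all $\mathcal F_\sigma$-measurable $Z\ge0$ and all universally measurable $g\ge0$.
\end{lemma}

\begin{proof}
Write $Q_h^k=D(w)P(dw)\mu_w(d\theta,de)$. Let $\alpha$ be the optional projection of $D(w)\mu_w(\theta>t)$. Then the terms containing $Z$ agree.

Let $A$ be the dual optional projection of $D(w)\mu_w(\theta\le t)$. The restriction of $Q_h^k$ to $\{\theta\le T\}$ is a finite measure on the product of the optional $\sigma$-algebra and $\mathcal B(E)$, with first marginal $dA_t\,dP$. Since $E$ is a Borel space, this measure disintegrates as $\eta_t(de)\,dA_t\,dP$ with an optional kernel $\eta$. Put $\nu=\eta_t(de)\,dA_t$. For Borel $g$ the function $g(t,e,w^t)1_{\{t\le\sigma\}}$ is optional, so the remaining terms agree. A universally measurable $g$ lies between two Borel functions that agree $Q^k_h$-a.s., and the general case follows.
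\end{proof}

\begin{theorem}\label{thm:exp}
Let $Z$ be given by \eqref{eq:split} with $Z^k\ge0$, and let $\tau\wedge\zeta_\infty\sim(\tau^k)$. Define $J^{n,n}=0$ and, for $k<n$,
\[
J^{k,n}(h)=E^P\Big[\alpha_{\tau^k}Z^k_{\tau^k}+\int_{[\theta_k,\tau^k]\times E}J^{k+1,n}(h')\,\nu(dt,de)\Big],
\]
where $(P,\alpha,\nu)$ is chosen for each $h$ as in Lemma~\ref{lem:weights}. Then $J^{k,n}$ is Borel, it does not depend on these choices, and $\E[Z_\tau;\ \tau<\zeta_n]=J^{0,n}$. In particular $\E[Z_\tau;\ \tau<\zeta_\infty]=\lim_nJ^{0,n}$.
\end{theorem}

\begin{proof}
By \eqref{eq:weights},
\[
J^{k,n}(h)=\int\big[Z^k_{\tau^k}1_{\{\tau^k<\theta\}}+J^{k+1,n}(h')1_{\{\theta\le\tau^k\}}\big]\,dQ^k_h,
\]
which gives the first two claims. On $\{\zeta_k\le\tau\}$, either $\tau=\tau^k<\zeta_{k+1}$, or $\zeta_{k+1}\le\tau^k$ and $\zeta_{k+1}\le\tau$. The event $\{\zeta_k\le\tau\}$ is determined by $H_k$, and $H_k$ is determined by $H_{k+1}$. Backward induction and the tower property therefore give
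\[
\E\big[Z_\tau1_{\{\zeta_k\le\tau<\zeta_n\}}\mid H_k\big]=1_{\{\zeta_k\le\tau\}}J^{k,n}(H_k)\quad\text{on }\{\zeta_k\le T\}.
\]
Take $k=0$ and use monotone convergence.
\end{proof}

\begin{remark}\label{rem:P}
One can always take $P=P^k_h$. Then $\alpha$ is the Az\'ema supermartingale of the next jump. For a single unmarked random time these are the weights used in \cite{CA}. One can take the Wiener measure $P=\mathbb W_h$, for almost every $h$, in the following two cases.

(a) $W$ is a $\G$-Brownian motion. Then $P^k_h=\mathbb W_h$ by the strong Markov property. This covers hitting times, singular hazard processes and simultaneous defaults.

(b) $T<\infty$, $W$ is a Brownian motion, and the density hypothesis of \cite{BZ} holds, with survival densities $\bar\alpha^k$ and mark measure $\eta$. Then Bayes' formula gives
\[
\alpha_t=\bar\alpha^k_t/\bar\alpha^k_{\theta_k},\qquad\nu(dt,de)=\bar\alpha_t^{k+1}(t,e)\,\eta(de)\,dt/\bar\alpha^k_{\theta_k}.
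\]

In general the measure has to change. If $\zeta_1=0$ and $\ell_1$ is the whole path $W$, then the future is deterministic in stage $1$.
\end{remark}

\section{Decomposition of $\G$-controller-stopper problems}\label{sec:control}

Theorem~\ref{thm:main} below is the main result of the paper. We need two lemmas for it. The first lets us treat controls and stopping times as points of a Borel space, although the measures $Q_h^k$ may be mutually singular.

\begin{lemma}\label{lem:code}
\textup{(a)} Let $S$ and $B$ be nonempty Borel spaces. There is a Borel map $\chi:\mathcal N\times S\to B$ with the following property. For every Borel probability kernel $m_z$ on $S$ and every Borel map $g(z,s)$ into $B$, there is a Borel map $z\mapsto\nn(z)$ such that $\chi(\nn(z),\cdot)=g(z,\cdot)$ $m_z$-a.s.\ for every $z$.

\textup{(b)} There is a sequence $(\sigma_i)$ of $\F$-stopping times with the following property. For every indexed stopping time $\tau^k$ there is a Borel map $h\mapsto(n_j(h))_j\in\mathcal N$ such that, $Q^k_h$-a.s., $\sigma_{n_j(h)}\to\tau^k(h,\cdot)$ and $\sigma_{n_j(h)}\ge\tau^k(h,\cdot)$ for large $j$.
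\end{lemma}

\begin{proof}
(a) Identify $B$ with a Borel subset of $[0,1]$. Let $(g_i)$ list the rational-valued simple functions over a countable algebra generating $\mathcal B(S)$. They are dense in $L^1(m)$ for every probability $m$. Let $\chi(\nn,s)=\limsup_jg_{n_j}(s)$ if this number lies in $B$, and let it be a fixed point of $B$ otherwise. Take for $n_j(z)$ the least $i$ with $\int|g_i-g(z,\cdot)|\,dm_z<2^{-j}$.

(b) Let $D_1\subset D_2\subset\cdots$ be finite subsets of $(0,T]$ that contain $T$ and have dense union. Let $(\sigma_i)$ list the times $\min\{q\in D_j:w\in B_q\}$, where $B_T=\mathcal W$ and each other $B_q$ runs through a countable algebra generating $\mathcal F_q^\circ$.

Let $\tau^{k,j}$ be the least point of $D_j$ that is greater than $\tau^k$, or $T$ if there is none. Then $\tau^{k,j}\downarrow\tau^k$, and $\{\tau^{k,j}(h,\cdot)\le q\}\in\mathcal F_q^\circ$ for $q\in D_j$. So there is a least $i=n_j(h)$ with $Q^k_h(\sigma_i\ne\tau^{k,j})<2^{-j}$. The Borel--Cantelli lemma concludes the proof.
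\end{proof}

The second lemma is a continuous-time form of a truncation result in \cite[Chapter 4]{CRS}.

\begin{lemma}\label{lem:trunc}
Let $Z$ be a right-continuous adapted process with values in $[0,\infty]$, in a filtration satisfying the usual conditions. Then $\inf_\sigma E[Z_\sigma\wedge N]\uparrow\inf_\sigma E[Z_\sigma]$ as $N\to\infty$.
\end{lemma}

\begin{proof}
Let $s$ be the limit, which we may assume finite, and fix $\delta>0$. Let $S^N$ be the right-continuous version of $\essinf_{\sigma\ge t}E[Z_\sigma\wedge N\mid\mathcal F_t]$. Since $Z\wedge N$ is bounded and right-continuous, the time $\rho_N=\inf\{t:Z_t\wedge N\le S^N_t+\delta\}$ is $\delta$-optimal \cite{EK}. Hence
\[
E[Z_{\rho_N}\wedge N]\le s+\delta,\qquad P(Z_{\rho_N}>N)\le(s+\delta)/N.
\]
The times $\rho_N'=\inf\{t:Z_t\le S_t^N+\delta\}\wedge T$ decrease to a stopping time $\rho$. We have $\rho'_N\ge\rho_N$, with equality on $\{Z_{\rho_N}\le N\}$. Along $N=2^j$, the Borel--Cantelli lemma and right continuity give $Z_{\rho_N}\wedge N\to Z_\rho$ a.s. By Fatou's lemma $E[Z_\rho]\le s+\delta$.
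\end{proof}

The controlled system consists of a Borel state space $\mathcal X$ and the following data for each $k\ge0$.
\begin{itemize}
\item A nonempty Borel space $\mathcal A^k$ of controls for stage $k$.
\item A reward $U^k_t(h,x,a,w)\in[-\infty,\infty]$, received on stopping at time $t$ if stage $k$ began in state $x$ and $a\in\mathcal A^k$ is used. It is jointly Borel, and $\F$-optional in $(t,w)$.
\item A Borel map $\Gamma^{k+1}:\HH_{k+1}\times\mathcal X\times\mathcal A^k\to\mathcal X$, which gives the state after the next jump.
\end{itemize}
A control is a sequence $\pi=(\pi^k)$ of Borel maps $\pi^k:\HH_k\to\mathcal A^k$. Starting from $x_0=x$, it produces
\[
x_{k+1}=\Gamma^{k+1}(H_{k+1},x_k,\pi^k(H_k)),\qquad
U_t^{x,\pi}=\sum_{k\ge0}U^k_t(H_k,x_k,\pi^k(H_k),W)1_{\{\zeta_k\le t<\zeta_{k+1}\}}.
\]
The reward is thus zero from the explosion time on.

In the formulation of \cite{BZ,Pham}, our $U^k$ and $\Gamma^{k+1}$ are the payoff and the jump map composed with the controlled state process. An element of $\mathcal A^k$ is a whole process. For example, take $\mathcal A^k=\mathcal N$ and let $a$ stand for the predictable process $\chi(a,(t,w^t))$. By Lemma~\ref{lem:code}(a), the controls then represent all indexed predictable processes with values in a given Borel set, both $dt\,dQ_h^k$-a.e.\ and at the next jump time.

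We consider
\begin{equation}\label{eq:value}
V(x)=\sup_\pi\ \opt_\tau\ \E\big[U^{x,\pi}_\tau\big],
\end{equation}
where $\tau$ runs through all $\G$-stopping times. Here $\opt=\sup$ in the cooperative problem and $\opt=\inf$ in the zero-sum problem. \emph{In the zero-sum problem only}, we assume that $t\mapsto U^k_t(h,x,a,w)$ is right-continuous $P^k_h$-a.s.\ for all $(k,h,x,a)$.

With $(P,\alpha,\nu)$ chosen for each $h$ as in Lemma~\ref{lem:weights}, the recursion is
\begin{equation}\label{eq:rec}
V^k(h,x)=\sup_{a\in\mathcal A^k}\ \opt_{\sigma\in\mathcal T(h)}E^P\Big[\alpha_\sigma U^k_\sigma(h,x,a)+\int_{[\theta_k,\sigma]\times E}V^{k+1}\big(h',\Gamma^{k+1}(h',x,a)\big)\,\nu(dt,de)\Big].
\end{equation}
A solution is a sequence of u.s.a.\ functions on $\HH_k\times\mathcal X$ that satisfies \eqref{eq:rec} for all $k$, $h$ and $x$.

\begin{theorem}\label{thm:main}
Let the joint law of $W$ and $(\zeta_k,\ell_k)_{k\ge1}$ be arbitrary. The following statements hold for both the cooperative and the zero-sum problem.
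\begin{itemize}
\item[(i)] If all $U^k\ge0$, then \eqref{eq:rec} has a least nonnegative solution $(V^k)$, and $V=V^0$.
\item[(ii)] If all $U^k\le0$, then \eqref{eq:rec} has a greatest nonpositive solution $(V^k)$, and $V=V^0$.
\item[(iii)] Let $|U^k|\le C$ for all $k$ and $\PP(\zeta_\infty\le T)=0$. Then \eqref{eq:rec} has a uniformly bounded solution with $V=V^0$. Any two uniformly bounded solutions agree at $(H_k,x)$ for all $k$ and $x$, almost surely. Backward induction started at level $n$ from a bounded u.s.a.\ function $f^n$ yields $f^0$ with
\[
|f^0-V|\le(C+\sup|f^n|)\,\PP(\zeta_n\le T).
\]
\item[(iv)] If $\PP(\zeta_\infty\le T)>0$, then the uniqueness in \textup{(iii)} fails for $U^k\equiv0$.
\end{itemize}
\end{theorem}

\begin{remark}
With at most $n$ jumps one can take $\nu=0$ at level $n$, and \eqref{eq:rec} becomes a finite backward induction. In the setting of Remark~\ref{rem:P}(b), multiplying it by $\bar\alpha^k_{\theta_k}$ gives the two inductions of \cite[Section 4]{BZ}. For $T=\infty$ that paper allows only finite stopping times. This amounts to letting $U^k_\infty$ be the endpoint of $[0,\infty]$, or of $[-\infty,0]$, that is worse for the stopper.
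\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In Steps 1--5 the reward has one sign.

\step{Step 1: the one-step operators.} Let $\TT^k_{a,\sigma}f(h,x)$ be the expectation in \eqref{eq:rec} with $f$ in place of $V^{k+1}$. By \eqref{eq:weights} it equals $\int Z_\sigma\,dQ^k_h$, where
\[
Z_t=U^k_t(h,x,a,w)1_{\{t<\theta\}}+f\big(h',\Gamma^{k+1}(h',x,a)\big)1_{\{\theta\le t\}},\qquad h'=h\oplus(\theta,e,w).
\]
For $\nn\in\mathcal N$ put $\sigma_\nn=\theta_k\vee\limsup_j\sigma_{n_j}$. By Lemma~\ref{lem:code}(b), these times exhaust $\mathcal T(h)$ up to $Q^k_h$-null sets.

In the cooperative problem let $B^k=\mathcal A^k\times\mathcal N$ and $\TT_b^k=\TT^k_{a,\sigma_\nn}$ for $b=(a,\nn)$. In the zero-sum problem let $B^k=\mathcal A^k$ and $\TT^k_b=\inf_\sigma\TT^k_{b,\sigma}$. In both cases \eqref{eq:rec} reads $V^k=\TT^kV^{k+1}$ with $\TT^k=\sup_{b\in B^k}\TT^k_b$. A second superscript $n$ will mean that $U^k$ is replaced by $(-n)\vee U^k\wedge n$.

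All these operators are monotone, and adding a constant $\delta\ge0$ to $f$ raises them by at most $\delta$. For functions with the sign of $U$ we claim two more properties.
\begin{itemize}
\item[(A)] If $f$ is Borel (u.s.a.), then $\TT_b^kf(h,x)$ is Borel (u.s.a.) in $(h,x,b)$, jointly with any further parameter of $f$.
\item[(B)] If $U\ge0$ and $f_n\uparrow f$, or if $U\le0$ and $f_n\downarrow f$, then $\TT^{k,n}_bf_n\to\TT_b^kf$.
\end{itemize}
In the cooperative problem they follow from (F1) and monotone convergence. In the zero-sum problem the process $Z$ is right-continuous, and we distinguish the two signs.

Suppose first that $Z$ is bounded above. By Lemma~\ref{lem:code}(b) and Fatou's lemma, the infimum defining $\TT^k_b$ may be restricted to the countable family $(\theta_k\vee\sigma_i)$. This gives (A) for $U\le0$. In that case (B) is an exchange of two infima.

Suppose next that $U\ge0$. Apply Lemma~\ref{lem:trunc} on $[\theta_k,T]$ under $Q^k_h$, in the filtration generated by $w$ and the single marked jump $(\theta,e)$. Since $Z$ is constant from $\theta$ on, Theorem~\ref{thm:times} shows that only $\F$-stopping times matter. We get
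\begin{equation}\label{eq:trunc}
\TT^k_bf=\sup_N\TT_b^{k,N}(f\wedge N).
\end{equation}
So (A) follows from the bounded case. For $n\ge N$,
\[
\TT_b^kf\ \ge\ \TT^{k,n}_bf_n\ \ge\ \TT_b^{k,N}(f\wedge N)-\int_{\{\theta\le T\}}(f\wedge N-f_n\wedge N)(h',\Gamma^{k+1})\,dQ^k_h.
\]
The integral tends to $0$ as $n\to\infty$, and \eqref{eq:trunc} gives (B).

\step{Step 2: selection.} A \emph{policy} is a sequence $\bb=(b^j)$ of Borel maps $b^j:\HH_j\to B^j$. Write $\TT^j_\bb f(h,x)=\TT^j_{b^j(h)}f(h,x)$.

Fix initial data $(k,h,x)$. Starting from $h$, the kernels $Q^j$ generate a chain of histories. Their laws $m_j$, which are subprobabilities, do not depend on the players. A history determines all earlier ones, so the state $x_j$ produced by a policy is a Borel function of the $j$-th history. Given universally measurable rules $\beta^j:\HH_j\times\mathcal X\to B^j$, we can therefore construct, by induction on $j\ge k$, a policy with $b^j=\beta^j(\cdot,x_j(\cdot))$ $m_j$-a.e.

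Suppose that $U$ and the u.s.a.\ functions $f^j$ are bounded above and that $f^j\le\TT^jf^{j+1}$ for $j\ge k$. By (A) and (F2), choose $\beta^j$ optimal for $\TT^jf^{j+1}$ up to $\delta2^{-j-1}$. The resulting policy satisfies
\begin{equation}\label{eq:select}
f^k(h,x)\le\TT_\bb^k\cdots\TT_\bb^{n-1}f^n(h,x)+\delta\qquad\text{for all }n>k.
\end{equation}
The same construction works for finitely many levels. It also works, with the inequalities reversed, for a minimizing stopper who faces a fixed control, provided the functions are Borel and bounded below. The stopper's actions are the codes $\nn$, and a Borel choice of codes gives indexed stopping times.

\step{Step 3: the payoff of a policy.} The functions $F_\bb^{k,n}=\TT^{k,n}_\bb\cdots\TT_\bb^{n-1,n}0$ are bounded and Borel, and they are monotone in $n$. By (B), their limits satisfy $F^k_\bb=\TT_\bb^kF^{k+1}_\bb$. Define $V^k=\sup_\bb F^k_\bb$. We show that $V^0=V$.

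In the cooperative problem, policies correspond to pairs $(\pi,\tau)$ by Theorem~\ref{thm:times} and Lemma~\ref{lem:code}(b). By Theorem~\ref{thm:exp}, $F^0_\bb(x)=\E[U^{x,\pi}_\tau]$.

In the zero-sum problem $\bb=\pi$. Put $I^n(\tau)=\E[(-n)\vee U_\tau^{x,\pi}\wedge n;\ \tau<\zeta_n]$, which converges monotonically to $\E[U_\tau^{x,\pi}]$. Theorem~\ref{thm:exp} and Step 2 for the stopper give $F_\bb^{0,n}(x)=\inf_\tau I^n(\tau)$. If $U\le0$, exchanging the infima over $n$ and $\tau$ yields
\begin{equation}\label{eq:fixed}
F^0_\bb(x)=\inf_\tau\E[U_\tau^{x,\pi}].
\end{equation}
If $U\ge0$, the inequality $\le$ in \eqref{eq:fixed} is clear. For the other one, apply Step 2 for the stopper to the equations $F^k_\bb=\TT_\bb^kF_\bb^{k+1}$. Since $F^n_\bb\ge0$, this gives one stopping time $\tau$ with $I^n(\tau)\le F^0_\bb(x)+\delta$ for all $n$. So \eqref{eq:fixed} holds again.

\step{Step 4: proof of (i).} The functions $V^{k,n}=\TT^{k,n}\cdots\TT^{n-1,n}0$ are bounded and u.s.a. By monotonicity and \eqref{eq:select}, applied to the truncated reward, $V^{k,n}=\sup_\bb F^{k,n}_\bb$. Exchanging suprema gives $V^{k,n}\uparrow V^k$, so $V^k$ is u.s.a. By (B),
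\[
\TT^kV^{k+1}=\sup_b\sup_n\TT_b^{k,n}V^{k+1,n}=\sup_nV^{k,n}=V^k.
\]
Every nonnegative solution dominates $V^{k,n}$ by monotonicity, and so it dominates $V^k$.

\step{Step 5: proof of (ii).} The number $F_\bb^k(h,x)$ does not change when each $b^j$ is changed on an $m_j$-null set. By Lemma~\ref{lem:code}(a), the supremum defining $V^k(h,x)$ may be restricted to policies $b^j=\chi_j(\nn_j,\cdot)$, where the maps $\chi_j$ do not depend on $(h,x)$. For these policies, (A) shows that $F^k_\bb(h,x)$ is Borel in $(h,x,(\nn_j)_j)$. Hence $V^k$ is u.s.a.

From $F_\bb^k=\TT^k_\bb F_\bb^{k+1}\le\TT^kV^{k+1}$ we get $V^k\le\TT^kV^{k+1}$. Now let $f^k\le0$ be any u.s.a.\ functions with $f^k\le\TT^kf^{k+1}$ for all $k$. By \eqref{eq:select} there is a policy with $f^k(h,x)\le F_\bb^{k,n}(h,x)+\delta$ for all $n$. Therefore $f^k\le V^k$. By monotonicity this applies to $f^k=\TT^kV^{k+1}$, so $(V^k)$ is a solution. It also applies to every nonpositive solution, so $(V^k)$ is the greatest one.

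\step{Step 6: proof of (iii) and (iv).} Adding the same constant to all $U^k$ and $V^k$ preserves \eqref{eq:rec}. Without explosion it also adds that constant to $V$. Hence (i), applied to $U+C$, gives a solution with $|V^k|\le C$ and $V^0=V$.

Let $p^{n,n}=1$ and $p^{k,n}(h)=\int_{\{\theta\le T\}}p^{k+1,n}(h')\,dQ_h^k$. Then $p^{k,n}(H_k)=\PP(\zeta_n\le T\mid H_k)$. If bounded functions $(f^k)$ satisfy \eqref{eq:rec} for $k<n$, backward induction gives
\[
|f^k-V^k|(h,x)\le p^{k,n}(h)\,\sup|f^n-V^n|.
\]
This proves (iii). Finally let $U\equiv0$ and $p^k=\lim_np^{k,n}$. Then $(p^k)$ solves the cooperative recursion and $(-p^k)$ solves the zero-sum one, with $\sigma=T$ optimal in both. Since $p^0=\PP(\zeta_\infty\le T)$, this proves (iv).
\end{proof}

\begin{remark}\label{rem:sharp}
Some regularity in $t$ is needed in the zero-sum problem. Let $T=1$, $W\equiv0$, $\zeta_1=0$ and $\zeta_2=\partial$, with $\ell_1$ uniform on $[0,1]$. Let $\mathcal A^1=[0,1]$ and $U^1_t=1_S(e_1,a,t)$ for a Borel set $S\subset[0,1]^3$. Then $V^1$ is the indicator of $\{e:\exists a\,\forall t\ (e,a,t)\in S\}$, which is an arbitrary $\mathbf\Sigma^1_2$ set. It is consistent with ZFC that such a set is not Lebesgue measurable \cite[Chapter 25]{Jech}. The integral in \eqref{eq:rec} for $k=0$ is then undefined.
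\end{remark}

\section{Application to indifference pricing of American options}\label{sec:price}

We turn to the market of \cite{BZ,JKP}, now with an unbounded number of defaults. The main results are Theorems~\ref{thm:exist}, \ref{thm:value} and~\ref{thm:opt}. Admissibility has to be imposed globally, because a doubling strategy can be spread over many stages. We therefore solve the analogue of \eqref{eq:rec} by RBSDEs and verify the solution directly, using Sections~\ref{sec:times} and~\ref{sec:exp}.

\subsection{Market model}\ 

\noindent\textbf{Standing Assumption:} $T<\infty$ and $\PP(\zeta_\infty\le T)=0$. For every $k$ and almost every $h$ we have $P^k_h\ll\mathbb W_h$. For $P=\mathbb W_h$, the weights of Lemma~\ref{lem:weights} are a strictly positive continuous process $\alpha^k$ and a measure $\alpha_t^k\phi^k_t(de)\,dt$, both measurable in $h$.

\smallskip
The predictable kernel $\phi^k$ is the default intensity. By Remark~\ref{rem:P}(b), the assumption holds in \cite[Section 5]{BZ}, where the survival densities are positive. It also holds for Cox models and nonexplosive self-exciting models with pathwise integrable intensity, where $\alpha^k=\exp(-\int\phi^k(E)\,dt)$. The marks may be functions of the Brownian path.

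Stage $k$ is modelled on $\HH_k\times\mathcal W$ under the finite measure $\Q^k(dh,dw)=\PP(H_k\in dh)\mathbb W_h(dw)$, with integral $\E^k$. Its filtration is the augmented Brownian filtration on $[\theta_k,T]$, with $h$ known at the start. Time integrals in stage $k$ start at $\theta_k$. The law of $(H_k,W)$ is absolutely continuous with respect to $\Q^k$. By \eqref{eq:weights}, its restriction to $\{\zeta_{k+1}=\partial\}$ is $\alpha^k_T\Q^k$, which is equivalent to $\Q^k$. Taking $Z=g=1$ in \eqref{eq:weights} shows that
\[
M^k=\alpha^k+\int\alpha^k\phi^k(E)\,dt
\]
is a martingale with $M^k_{\theta_k}=\alpha^k_{\theta_k}=1$.

We take predictable stage processes $N^k$ to be Borel functions of $(h,t,w^t)$. We write $N$ for the global process that equals $N^k(H_k,W)$ in stage $k$. We write $N^{k+1}_t(e)$ for the initial value of $N^{k+1}$ at the history $h\oplus(t,e,w)$. By \eqref{eq:weights} it is well defined $\phi^k_t(de)\,dt\,d\Q^k$-a.e.

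There are $d$ assets. In stage $k$ they have predictable volatility $\Sigma^k\in\R^{d\times m}$ and risk premium $\lambda^k\in\R^m$, with $\int^T(|\Sigma^k|^2+|\lambda^k|^2)\,dt<\infty$ a.s. Their relative jump at the next default is a predictable function $\gamma_t^k(e)$. The constraint set $A^k\subset\R^d$ is closed and contains $0$.

A control is a sequence of predictable $A^k$-valued processes $\pi^k$ with $\int^T|(\Sigma^k)'\pi^k|^2dt<\infty$ a.s. Its gain $X^\pi$ starts at $0$, satisfies
\[
dX^\pi_t=(\pi^k_t)'\Sigma_t^k(\lambda_t^k\,dt+dW_t)
\]
in stage $k$, and jumps by $\pi^k_t\cdot\gamma_t^k(e)$ if the next default occurs at time $t$ with mark $e$. The payoff $R$ of the option is bounded, and each $R^k$ is continuous and adapted.

\begin{definition}
A control $\pi$ is \emph{admissible} if $e^{-pX^\pi}$ is of class (D) in $\G$. Here $p>0$ is the risk aversion.
\end{definition}

The next lemma is a local version of a martingale criterion from \cite{EJJ}.

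\begin{lemma}\label{lem:mart}
Let $N^k$ and $C^k$ be continuous and adapted, with $C^k$ of finite variation. Suppose that, for every $k$, $\int^T\!\int_E|N_t^{k+1}(e)|\phi^k_t(de)\,dt<\infty$ a.s.\ and
\[
\tilde N^k=\alpha^kN^k+\int\!\!\int_E\alpha_t^kN_t^{k+1}(e)\phi_t^k(de)\,dt-\int\alpha^k\,dC^k
\]
is a local martingale. Let $C$ be the continuous process with $C_0=0$ and $dC=dC^k$ in stage $k$. Then $N-C$ is a $\G$-local martingale.
\end{lemma}

\begin{proof}
We have $d(\alpha^kC)+C\alpha^k\phi^k(E)\,dt=\alpha^kdC+C\,dM^k$. Replacing $N$ by $N-C$, we may thus assume $C=0$.

Fix $j\ge1$. For $k<j$, let $\sigma^k$ be the first time at which $|\tilde N^k|+\int\!\int_E\alpha^k|N^{k+1}|\phi^k\,dt\ge r$, capped at $T$. Choose $r$ so large that $\PP(\zeta_k\le T,\ \sigma^k<T)\le4^{-j}$. Put $\sigma^k=\theta_k$ for $k\ge j$, and let $\rho_j\sim(\sigma^k)$. Almost surely $\rho_j=T$ for all large $j$.

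A stopping time $\tau\le\rho_j$ has a decomposition with $\tau^k\le\sigma^k$. By \eqref{eq:weights}, the increment $N_{\tau\wedge\zeta_{k+1}}-N_{\tau\wedge\zeta_k}$ is integrable. Its conditional mean given $H_k$ is $1_{\{\zeta_k\le\tau\}}\E^k[\tilde N^k_{\tau^k}-\tilde N^k_{\theta_k}\mid h]=0$. Summing over $k<j$ gives $\E[N_\tau]=N_0$. So $N$ stopped at $\rho_j$ is a martingale.
\end{proof}

\subsection{Indifference price}
Let $u(x)=-e^{-px}$. The values of the buyer and of the seller are
\[
V_{\rm b}(x)=\sup_\pi\sup_\tau\E[u(x+X^\pi_\tau+R_\tau)],\qquad V_{\rm s}(x)=\sup_\pi\inf_\tau\E[u(x+X_\tau^\pi-R_\tau)],
\]
where $\pi$ is admissible. As in \cite{BZ}, the indifference prices are defined by $u(x)=V_{\rm b}(x-\bar c)$ and $u(x)=V_{\rm s}(x+\underline c)$.

We treat the two problems together. Let $\eps=-1$ for the buyer and $\eps=1$ for the seller. Put $\xi=e^{\eps pR}$, and fix a constant $c$ with $c^{-1}\le\xi\le c$. The investor minimizes the cost
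\[
J(\pi,\tau)=\E\big[e^{-pX^\pi_\tau}\xi_\tau\big].
\]

\subsection{Indifference buying and selling prices}

\subsubsection{Infinite recursive system of RBSDEs}
Let $O^k=\alpha^k\xi^k$. For $k\ge0$ consider, on $[\theta_k,T]$,
\begin{equation}\label{eq:rbsde}
\begin{cases}
\displaystyle Y^k_t=O^k_T+\int_t^Tf^k(s,Y_s^k,Z^k_s)\,ds-\int_t^TZ_s^k\cdot dW_s+\eps(K_T^k-K^k_t),\\[2mm]
\displaystyle \eps(Y^k-O^k)\ge0,\qquad\int_{\theta_k}^T(Y^k-O^k)\,dK^k=0.
\end{cases}
\end{equation}
With the abbreviation $q=p(\Sigma_t^k)'a$, the generator is $f^k=\inf_{a\in A^k_t}g^k(a,\cdot)$, where
\begin{align*}
g^k(a,t,y,z)&=y\big(\tfrac12|q|^2-q\cdot\lambda^k_t\big)-q\cdot z+\kappa^k_t(a),\\
\kappa_t^k(a)&=\alpha^k_t\int_Ee^{-pa\cdot\gamma_t^k(e)}\,Y^{k+1}_t(e)\,\phi^k_t(de),\\
A^k_t&=\Big\{a\in A^k:\ \int_Ee^{-pa\cdot\gamma^k_t(e)}\phi_t^k(de)<\infty\Big\}.
\end{align*}

A \emph{solution} consists, for every $k$, of a continuous adapted $Y^k$ with $0<Y^k\le c\alpha^k$, a predictable $Z^k$ with $\int^T|Z^k|^2dt<\infty$ a.s., and a continuous increasing adapted $K^k$ with $K^k_{\theta_k}=0$. We put $L^k=Y^k/\alpha^k$. Up to normalization, the unknown in \cite{BZ} corresponds to $(\eps/p)\ln Y^k$. We drop the index $k$ when the stage is fixed.

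Minimizing over all $q\in\R^m$ on one side, and taking $a=0$ on the other, gives
\begin{equation}\label{eq:growth}
-y|\lambda_t|^2-|z|^2/y\le f(t,y,z)\le c\,\alpha_t\phi_t(E),\qquad y>0.
\end{equation}

Take a solution, and a control with $\pi_t\in A_t$ a.e.\ and $\int^T\kappa(\pi)\,dt<\infty$ a.s.\ in every stage. Admissible controls have both properties, by \eqref{eq:weights} and the integrability of $e^{-pX^\pi}$ at $\zeta_{k+1}\wedge T$. By It\^o's formula, the finite variation part of $e^{-pX^\pi}Y+\int e^{-pX^\pi}\kappa(\pi)\,dt$ is $\int e^{-pX^\pi}[(g(\pi)-f)\,dt-\eps\,dK]$. Lemma~\ref{lem:mart} then shows that
\begin{equation}\label{eq:key}
e^{-pX^\pi}L-\int\frac{e^{-pX^\pi}}{\alpha}\Big[\big(g(\pi,t,Y,Z)-f(t,Y,Z)\big)dt-\eps\,dK\Big]\quad\text{is a $\G$-local martingale.}
\end{equation}

\subsubsection{Existence for the infinite system of RBSDEs}
For the buyer we use the following finite entropy condition. It requires no uniformity in $k$ or $h$.
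\begin{itemize}
\item[\textbf{(HE)}] In every stage, $\mathcal E(-\int\lambda\cdot dW)$ is a martingale. Under the measure it defines, with integral $\E^*$, the variable $\Xi=\frac12\int^T|\lambda|^2dt+\sup_t(-\ln\alpha_t)$ satisfies $\E^*[\Xi\mid h]<\infty$ a.s.
\end{itemize}
The buyer does need some condition. In a complete market whose martingale measure has infinite entropy, $V_{\rm b}\equiv0$ and there is no indifference price.

\begin{theorem}\label{thm:exist}
For the seller, \eqref{eq:rbsde} always has a greatest solution. For the buyer it has a greatest solution whenever it has a solution, and this is the case under \textbf{\textup{(HE)}}.
\end{theorem}

We approximate by compact sets of controls, as \cite{LQ} does for European claims, and pass to the limit by a localized form of Kobylanski's argument \cite{Kob,KLQT}. For single equations with two barriers, existence without integrability conditions is proved in \cite{EH}.

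\begin{proof}
\textbf{Step 1: truncation.} Fix $n\ge1$. For $k<n$ let $\rho^k_n=\inf\{t\ge\theta_k:M_t^k\ge n\}\wedge T$ and
\[
A_t^{k,n}=\Big\{a\in A^k:\ |a|\le n,\quad|q|(1+|\lambda_t^k|)\le n,\quad\int_Ee^{-pa\cdot\gamma_t^k}\,d\phi^k_t\le\phi_t^k(E)+n\Big\}.
\]
These sets are compact by Fatou's lemma. They contain $0$ and increase to $A^k_t$.

Put $Y^{n,n}_{\theta_n}=c$, and define $Y^{k,n}$ for $k=n-1,\dots,0$ as the solution of \eqref{eq:rbsde} on $[\theta_k,\rho_n^k]$ with the following data. The generator $f^{k,n}$ is formed with $A_t^{k,n}$ and $Y^{k+1,n}$. The terminal value is $O^k_{\rho^k_n}$, except that for the seller it is $c\alpha^k_{\rho_n^k}$ on $\{\rho_n^k<T\}$.

An RBSDE with a uniformly Lipschitz generator, bounded $f(\cdot,0,0)$, a bounded continuous obstacle and a compatible bounded terminal value has a unique square integrable solution \cite[Theorem 5.2]{EKPPQ}. The proof rests on martingale representation, so it applies in our stage filtration and up to a stopping time. Here $f^{k,n}$ is uniformly Lipschitz and $\int f^{k,n}(t,0,0)\,dt$ is bounded up to $\rho_n^k$. Adding this integral to the unknown reduces our equation to that case.

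The comparison theorem \cite[Theorem 4.1]{EKPPQ} orders two solutions as their terminal values and generators are ordered. It holds between $Y^{k,n}$ and any bounded solution with the same obstacle, even if the second generator is not Lipschitz: linearize $f^{k,n}$ and apply Tanaka's formula to the difference.

Let $a^{k,n}$ be a predictable minimizer in $f^{k,n}(t,Y^{k,n},Z^{k,n})$. It exists by compactness, lower semicontinuity and measurable selection \cite[Theorem 14.37]{RW}. Let $D=e^{-p(X-X_{\theta_k})}$ for the corresponding gain within the stage. For the buyer, let $\tau_t$ be the first time after $t$ at which $Y^{k,n}=O^k$. The process $DY^{k,n}+\int D\kappa(a^{k,n})\,dt$, with $\kappa$ formed from $Y^{k+1,n}\ge0$, is a martingale on $[t,\tau_t]$. Hence
\begin{equation}\label{eq:lower}
Y_t^{k,n}\ge\E^k\big[O^k_{\tau_t}D_{\tau_t}/D_t\mid\mathcal F_t\big]>0.
\end{equation}
For the seller, compare with $c\alpha^k$, which solves the equation with generator $c\alpha^k\phi^k(E)$ and $K=0$. In both cases $0<Y^{k,n}\le c\alpha^k$ by backward induction on $k$.

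Comparison and backward induction also give $Y^{k,n+1}\le Y^{k,n}$, and $\tilde Y^k\le Y^{k,n}$ for every solution $(\tilde Y^k)$ of \eqref{eq:rbsde}. Almost surely $\rho^k_n=T$ for large $n$, so $Y^k=\lim_nY^{k,n}$ is defined on $[\theta_k,T]$. It dominates every solution.

\step{Step 2: a lower bound.} We need a continuous adapted $\underline Y^k>0$ with $Y^{k,n}\ge\underline Y^k$ for all $n$. For the seller take $O^k$. For the buyer, any solution will do. Under \textbf{(HE)}, put $W^*=W+\int\lambda\,dt$ and rewrite \eqref{eq:lower} as
\[
Y^{k,n}_t\ge\E^*\Big[O_{\tau_t}\exp\Big(\int_t^{\tau_t}(\lambda-q)\cdot dW^*-\frac12\int_t^{\tau_t}|\lambda|^2ds\Big)\Bigm|\mathcal F_t\Big].
\]
Since $q$ is bounded, Jensen's inequality gives
\begin{equation}\label{eq:entropy}
Y^{k,n}_t\ge\underline Y_t^k:=c^{-1}\exp\big(-\E^*[\Xi\mid\mathcal F_t]\big).
\end{equation}

\step{Step 3: convergence of $Z^{k,n}$.} Fix $k$ and drop it. For $N>k$ let
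\[
\rho=\rho_N\wedge\inf\Big\{t:\ \underline Y_t\le1/N\ \text{ or }\int^t|\lambda|^2ds\ge N\Big\}.
\]
Almost surely $\rho=T$ for large $N$, so it suffices to pass to the limit on $[\theta_k,\rho]$. The bounds \eqref{eq:growth} hold for $f^n$. Hence, for $n\ge N$, the processes $Y^n$ are uniformly bounded on this interval and
\[
-\eta_t-C|Z_t^n|^2\le f^n(t,Y^n_t,Z_t^n)\le\eta_t.
\]
Here $\eta=C(|\lambda|^2+\alpha\phi(E))$ has a bounded integral, and $C$ does not depend on $n$.

Apply It\^o's formula to $\exp(-4C\eps Y^n)$. The reflection term is increasing, and we obtain for all stopping times $\sigma\le\rho$
\begin{equation}\label{eq:energy}
\E^k\Big[\int_\sigma^\rho|Z^n|^2dt\Bigm|\mathcal F_\sigma\Big]\le C'\Big(1+\E^k\Big[\int_\sigma^\rho\eta\,dt\Bigm|\mathcal F_\sigma\Big]\Big).
\end{equation}
So a subsequence of $(Z^n)$ converges weakly in $L^2$ to some $Z$.

Let $\varphi(0)=0$ and $\varphi'(v)=(e^{12Cv}-1)/(6C)$, so that $\frac12\varphi''-6C\varphi'=1$. For $l>n$ put $\Delta=Y^n-Y^l\ge0$. For the seller $\Delta$ vanishes where $K^n$ grows, and for the buyer it vanishes where $K^l$ grows. Thus $\eps\varphi'(\Delta)(dK^n-dK^l)\le0$. Moreover, along the two solutions,
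\[
f^n-f^l\le2\eta+3C\big(|Z^n-Z^l|^2+|Z^n-Z|^2+|Z|^2\big).
\]
It\^o's formula for $\varphi(\Delta)$ therefore gives
\[
\E^k\!\int^\rho\!\big(\tfrac12\varphi''-3C\varphi'\big)(\Delta)\,|Z^n-Z^l|^2dt\le\E^k\varphi(\Delta_\rho)+\E^k\!\int^\rho\!\varphi'(\Delta)\big(2\eta+3C|Z^n-Z|^2+3C|Z|^2\big)dt.
\]
Let $l\to\infty$ along the subsequence. The weights converge boundedly and the $L^2$ norm is weakly lower semicontinuous. Hence
\[
\E^k\int^\rho|Z^n-Z|^2dt\le\E^k\varphi(Y^n_\rho-Y_\rho)+\E^k\int^\rho\varphi'(Y^n-Y)\big(2\eta+3C|Z|^2\big)dt.
\]
The right side tends to $0$ by dominated convergence.

\step{Step 4: passage to the limit.} Since $Y^{k+1,n}\downarrow Y^{k+1}$ and $A^{k,n}_t\uparrow A^k_t$, dominated convergence gives $f^n\downarrow f$. On $\{y>0\}$ the function $f$ is concave and finite, hence continuous. By Dini's theorem the convergence is locally uniform there. So $f^n(t,Y^n,Z^n)\to f(t,Y,Z)$ in measure, and in $L^1$ by Step 3.

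It\^o's formula for $\Delta^2$ and Doob's inequality now give $\E^k\sup_{t\le\rho}|Y^n_t-Y_t|^2\to0$. Thus $Y$ is continuous. By the equation, $K^n$ converges uniformly in probability to a continuous increasing $K$. The equation, the constraint and the Skorokhod condition pass to the limit. Finally $Y_T=O_T$, because $\rho_n=T$ for large $n$.
\end{proof}

\subsubsection{RBSDE characterization of the prices and the optimal strategies}
Given a solution, let $\hat\tau\sim(\hat\tau^k)$ with
\[
\hat\tau^k=\inf\{t\ge\theta_k:\ Y_t^k=O_t^k\}.
\]

\begin{theorem}\label{thm:value}
Let $(Y^k)$ be the greatest solution from Theorem~\ref{thm:exist}. Then the investor's value is $-e^{-px}Y^0_0$, and the indifference price is $(\eps/p)\ln Y_0^0$. The seller's game has a value, and $\hat\tau$ is optimal for the holder:
\[
\inf_\pi\sup_\tau J(\pi,\tau)=\sup_\tau\inf_\pi J(\pi,\tau)=\inf_\pi J(\pi,\hat\tau)=Y_0^0.
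\]
\end{theorem}

\begin{proof}
\textbf{Step 1: lower bound for the cost.} Let $\pi$ be admissible. Then $e^{-pX^\pi}L$ is of class (D). For the buyer it is a submartingale by \eqref{eq:key}, and $L\le\xi$. Hence $J(\pi,\tau)\ge Y_0^0$ for all $\tau$. For the seller $K$ is constant up to $\hat\tau$, so the process is a submartingale on $[0,\hat\tau]$. Since $L_{\hat\tau}=\xi_{\hat\tau}$, we get $J(\pi,\hat\tau)\ge Y^0_0$.

\step{Step 2: upper bound for the cost.} Let $\bar\rho_n\sim(\rho^0_n,\dots,\rho_n^{n-1},\theta_n,\theta_{n+1},\dots)$. Let $\pi^{(n)}$ follow the minimizers $a^{k,n}$ up to $\bar\rho_n$ and vanish afterwards.

This control is admissible. Indeed, $q$ and $q\cdot\lambda$ are bounded by $n$, so $D^*=\sup_{t\le\rho_n^k}D_t$ has a bounded conditional mean given $h$. By \eqref{eq:weights} and the definitions of $\rho_n^k$ and $A_t^{k,n}$, on $\{\zeta_k\le\bar\rho_n\}$ we have
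\[
\E\Big[\sup_{\zeta_k\le t\le\zeta_{k+1}\wedge\bar\rho_n}e^{-p(X_t-X_{\zeta_k})}\Bigm|H_k\Big]\le(2n+n^2T)\,\E^k[D^*\mid h]\le C_n,
\]
where $X=X^{\pi^{(n)}}$. Only $n$ stages are involved, so $\E\sup_te^{-pX_t}<\infty$.

Let $L^{(n)}$ be built from $Y^{k,n}/\alpha^k$. The proof of \eqref{eq:key} applies to $e^{-pX}L^{(n)}$ stopped at $\bar\rho_n$, and the $dt$ term vanishes.

For the seller this process is a positive supermartingale. We have $L^{(n)}\ge\xi$, and $L^{(n)}_{\bar\rho_n}=c$ on $\{\bar\rho_n<T\}$. Hence $J(\pi^{(n)},\tau)\le Y_0^{0,n}$ for every $\tau$.

For the buyer, let $\tau_n\le\bar\rho_n$ be the first time at which $L^{(n)}\ge\xi$. Up to $\tau_n$ the process is a positive local martingale. Hence $J(\pi^{(n)},\tau_n)\le Y_0^{0,n}$.

In both cases we let $n\to\infty$ and combine the result with Step 1.
\end{proof}

To obtain optimal controls we assume one of the following conditions.
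\begin{itemize}
\item[\textbf{(HS)}] Each $A^k$ is star-shaped: $sa\in A^k$ for $a\in A^k$ and $s\in[0,1]$. This holds if $A^k$ is convex.
\item[\textbf{(HB)}] There is a constant $C$ with $|\lambda^k|+|\ln\alpha^k|\le C$ for all $k$.
\end{itemize}
For bounded payoffs, the assumption of the same name in \cite{BZ} implies \textbf{(HB)}. Our version also covers Poisson defaults, because $\alpha^k$ is normalized in each stage.

\begin{theorem}\label{thm:opt}
Assume \textbf{\textup{(HS)}} or \textbf{\textup{(HB)}}, and assume that $(\Sigma^k_t)'$ is injective on the linear span of $A^k$. In each of the following cases there is a control $\hat\pi$ with
\[
\hat\pi_t^k\in\argmin_{a\in A_t^k}g^k(a,t,Y^k_t,Z_t^k).
\]
\begin{itemize}
\item[(i)] For the seller, the solution of \eqref{eq:rbsde} is unique, $\hat\pi$ is admissible, and $(\hat\pi,\hat\tau)$ is a saddle point: $J(\hat\pi,\tau)\le J(\hat\pi,\hat\tau)\le J(\pi,\hat\tau)$ for all $\tau$ and all admissible $\pi$.
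\item[(ii)] For the buyer, suppose that a solution has $L$ bounded away from zero. Then it is the greatest solution, $\hat\pi1_{[0,\hat\tau]}$ is admissible, and it is optimal together with $\hat\tau$. Under \textbf{\textup{(HB)}} such a solution exists.
\item[(iii)] For the buyer, suppose that \textbf{\textup{(HS)}} holds, that $A_t^k=A^k$, and that $(Y^k)$ is the greatest solution. Then $(\hat\pi,\hat\tau)$ is optimal among the pairs $(\pi,\tau)$ for which $e^{-pX^\pi}L$ is of class \textup{(D)} on $[0,\tau]$. This larger class of strategies has the same value.
\end{itemize}
\end{theorem}

\begin{proof}
Take any solution with $L$ bounded away from zero, or the solution in (iii). For the seller every solution qualifies, since $L\ge\xi\ge c^{-1}$. For the buyer, \textbf{(HB)} implies \textbf{(HE)} with bounded $\Xi$, so the greatest solution qualifies by \eqref{eq:entropy}.

\step{Step 1: the candidate.} The function $a\mapsto g(a,t,Y_t,Z_t)$ is lower semicontinuous and coercive on the closed set $A^k$. So it has a predictable minimizer $\hat\pi$. From now on $q=p\Sigma'\hat\pi$. The inequality $g(\hat\pi)\le g(0)$ gives
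\begin{equation}\label{eq:candidate}
\tfrac14Y|q|^2+\kappa(\hat\pi)\le c\alpha\phi(E)+|Y\lambda+Z|^2/Y.
\end{equation}
Thus $\hat\pi$ is a control and $\int^T\kappa(\hat\pi)\,dt<\infty$. Also $\hat\pi_t\in A_t$, either by the lower bound on $L$ or by the assumption in (iii).

Put $\psi=-pX^{\hat\pi}$, let $\Lambda=\int dK/Y$ be accumulated over all stages, and set $N=e^{\psi+\eps\Lambda}L$. By \eqref{eq:key}, $N$ is a positive $\G$-local martingale. In stage $k$, It\^o's formula gives
\begin{equation}\label{eq:mult}
\alpha N=N_{\theta_k}\,\mathcal E\Big(\int(Z/Y-q)\cdot dW\Big)e^{-B},\qquad B=\int\frac{\kappa(\hat\pi)}Y\,dt.
\end{equation}
Steps 2 and 3 prove the following claim:
\begin{equation}\label{eq:classD}
e^\psi L\text{ is of class (D) for the seller, and $N$ is of class (D) for the buyer.}
\end{equation}

\step{Step 2: proof of \eqref{eq:classD} under (HS).} We use an entropy bound, in the spirit of the duality theory in \cite{six}. The convex function $s\mapsto g(s\hat\pi)$ on $[0,1]$ is minimal at $s=1$. Its left derivative there is
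\[
\vartheta=Y(|q|^2-q\cdot\lambda)-q\cdot Z+\alpha\int_E(-p\hat\pi\cdot\gamma)\,e^{-p\hat\pi\cdot\gamma}\,Y^{k+1}\,d\phi\ \le\ 0.
\]
Since $ve^v\ge-1$, this inequality also shows that the last integrand is absolutely integrable for $\phi_t(de)\,dt$, almost surely.

By \eqref{eq:mult} and It\^o's formula, the process
\[
\alpha\psi N+\int\!\!\int_E\alpha\,(\psi-p\hat\pi\cdot\gamma)\,N^{k+1}\,d\phi\,dt
\]
has drift $\alpha N\vartheta/Y\le0$. By Lemma~\ref{lem:mart}, $\psi N$ is a $\G$-local supermartingale.

Let $\tau_j=\inf\{t:\eps\Lambda_t\ge j\}\wedge T$ for $j\ge1$. On $[0,\tau_j]$ we have $N\le ce^je^\psi$, and so $\psi N\ge-ce^j$. Hence $\E[\psi_\tau N_\tau]\le0$ for all $\tau\le\tau_j$. On $\{N_\tau>r\}$ we have $\psi_\tau>\ln(r/(ce^j))$. Therefore
\[
\E[N_\tau;\ N_\tau>r]\le\frac{ce^j}{\ln(r/(ce^j))},\qquad r>ce^j.
\]
So $N$ is of class (D) on $[0,\tau_j]$. For the buyer $\tau_j=T$, and we are done. For the seller, every $\tau$ satisfies $e^{\psi_\tau}L_\tau\le N_{\tau\wedge\tau_j}+e^{-j}N_\tau$ and $\E[N_\tau]\le N_0$. As $j$ is arbitrary, \eqref{eq:classD} follows.

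\step{Step 3: proof of \eqref{eq:classD} under (HB).} Within one stage we use the BMO argument of \cite{HIM,BZ}. The process $Y$ is bounded above and away from zero, and $\E^k[\int_\sigma^T\alpha\phi(E)\,dt\mid\mathcal F_\sigma]\le\alpha_\sigma$ is bounded. The proof of \eqref{eq:energy} applies to $Z$ on $[\theta_k,T]$. Together with \eqref{eq:candidate} it gives
\[
\E^k\Big[\int_\sigma^T|Z/Y-q|^2dt+B_T-B_\sigma\Bigm|\mathcal F_\sigma\Big]\le C_1
\]
for all $\sigma$, with $C_1$ independent of $k$. The stochastic exponential $\mathcal E$ in \eqref{eq:mult} is that of a continuous BMO martingale, so it is a martingale \cite[Theorem 2.3]{Kaz}. By \eqref{eq:weights} and Jensen's inequality, on $\{\zeta_k\le T\}$,
\begin{align*}
\E[N_{T\wedge\zeta_{k+1}}\mid H_k]&=N_{\zeta_k}\,\E^k\Big[\mathcal E_Te^{-B_T}+\int^T\mathcal Ee^{-B}dB\Bigm|h\Big]=N_{\zeta_k},\\
\E[N_T;\ \zeta_{k+1}=\partial\mid H_k]&=N_{\zeta_k}\,\E^k[\mathcal E_Te^{-B_T}\mid h]\ge e^{-C_1}N_{\zeta_k}.
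\end{align*}
Let $m_k=\E[N_{\zeta_k};\ \zeta_k\le T]$. Then
\[
m_k-m_{k+1}=\E[N_T;\ \zeta_k\le T<\zeta_{k+1}]\ge e^{-C_1}m_k.
\]
So $m_k\to0$, and summing over $k$ gives $\E[N_T]=N_0$. Thus $N$ is a martingale. For the seller $e^\psi L\le N$, and \eqref{eq:classD} follows in both cases.

\step{Step 4: uniqueness.} Suppose that $L$ is bounded away from zero. Let $\bar L$ and $\bar K$ belong to the greatest solution, so that $L\le\bar L\le C_2L$. Given a $\G$-stopping time $\sigma$, let $\tau=\inf\{t\ge\sigma:\bar L_t=L_t\}\le T$.

On $[\sigma,\tau)$ the seller has $\bar L>\xi$, so $d\bar K=0$. The buyer has $L<\xi$ there, so $dK=0$. Apply \eqref{eq:key} to both solutions with the control $\hat\pi$. It shows that $e^{\psi-\Lambda_\sigma}(\bar L-L)$ is a nonnegative local submartingale on $[\sigma,\tau]$. This process is of class (D) by \eqref{eq:classD}, and it vanishes at $\tau$. Hence it vanishes at $\sigma$.

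So $\bar L=L$. Since $\alpha_T^k>0$, the stage processes agree $\Q^k$-a.s. The processes $Z^k$ and $K^k$ are then determined by the equation.

\step{Step 5: optimality.} For the seller, \eqref{eq:classD} and $L\ge c^{-1}$ show that $\hat\pi$ is admissible. The process $e^\psi L\ge e^\psi\xi$ is a supermartingale, so $J(\hat\pi,\tau)\le Y^0_0$ for all $\tau$. With Theorem~\ref{thm:value} this proves (i).

For the buyer, $N=e^\psi L$ on $[0,\hat\tau]$, and so $J(\hat\pi,\hat\tau)=Y_0^0$ by \eqref{eq:classD}. If $L$ is bounded away from zero, then $e^\psi$ is of class (D) on $[0,\hat\tau]$. This proves (ii).

Finally, if $A^k_t=A^k$, Step 1 of the proof of Theorem~\ref{thm:value} uses only that $e^{-pX^\pi}L$ is of class (D) on $[0,\tau]$. Indeed, this already gives $\int\kappa(\pi)\,dt<\infty$ up to $\tau$ by \eqref{eq:weights}. This proves (iii).
\end{proof}

Theorem~\ref{thm:opt} is false if neither \textbf{(HS)} nor \textbf{(HB)} is assumed, even without defaults.

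\begin{proposition}\label{prop:example}
There is a market with no defaults, $d=m=p=1$, $\Sigma>0$ and $A^0=\{0,1\}$ in which the seller's RBSDE has two solutions and the seller has no optimal control.
\end{proposition}

\begin{proof}
Let $\varrho$ be the three-dimensional Bessel process, with $d\varrho=dW+dt/\varrho$ and $\varrho_0=1$. Take $\Sigma=1/\varrho$ and $\lambda=\varrho+1/(2\varrho)$. Then $f(t,y,z)=\min\{0,-y-z/\varrho_t\}$. With $\Phi$ the standard normal distribution function, let $R=\ln\xi$, where
\[
\xi_t=e^{t-T}\Phi\big(\varrho_t/\sqrt{T-t}\big)\quad(t<T),\qquad\xi_T=1.
\]
This payoff is continuous and bounded.

The process $Y_t=e^{t-T}\ge\xi_t$ is a solution with $Z=K=0$. The function $\Phi(r/\sqrt{T-t})$ solves the backward heat equation and increases in $r$. Hence $d\xi=(\xi+Z/\varrho)\,dt+Z\,dW$ with $Z\ge0$. So $Y=\xi$ is a second solution.

For any control,
\[
e^{-X^\pi}=\mathcal E^\pi\exp\Big(-\int\pi\,dt\Big),\qquad\mathcal E^\pi=\mathcal E\Big(-\int\frac\pi\varrho\,dW\Big).
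\]
So $\pi$ is admissible exactly when $\mathcal E^\pi$ is a martingale. Write $\E^\pi$ for the expectation under the equivalent measure that it then defines. The control $\pi\equiv1$ is not admissible, because $\mathcal E^\pi=1/\varrho$ is a strict local martingale. Every admissible $\pi$ therefore has
\[
J(\pi,T)=\E^\pi\Big[\exp\Big(-\int_0^T\pi\,dt\Big)\Big]>e^{-T}.
\]

Now take the admissible control $\pi=1_{\{\varrho>\delta\}}$, and let $\Theta\le T$ be the time spent by $\varrho$ in $(0,\delta]$. Since $\xi_t\le e^{t-T}$, we have $\sup_\tau J(\pi,\tau)\le e^{-T}\E^\pi[e^\Theta]$. Under $\E^\pi$ the drift of $\varrho$ is $1_{\{\varrho\le\delta\}}/\varrho$. Hence $\E^\pi[\varrho_T^2]\le1+3T$ and
\[
\E^\pi[\Theta]\le\delta\,\E^\pi[\varrho_T]\le\delta\sqrt{1+3T}.
\]
Letting $\delta\to0$ shows that the seller's minimal cost is $e^{-T}$. No admissible control attains it.
\end{proof}

\end{document}
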